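\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\lm}{\operatorname{Lim}^1(X)}

\begin{document}
\title[A converse to the index obstruction]{Diagonals of normal operators:\\ a converse to the index obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the vertex set of a convex polygon $P\subseteq\mathbb C$. Arveson found an index that must vanish if a sequence $d$ in $P$ with $\sum\dist(d_n,X)<\infty$ is the diagonal of a normal operator with spectrum $X$, and he showed that its vanishing is not sufficient. We extend the index to all sequences for which
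$$\beta(d)=\sum_{n=1}^\infty\dist(d_n,\partial P)$$
is finite; when $\beta(d)=\infty$ there is no obstruction. We then prove a converse. If $P$ is a triangle, or any lattice polygon, the index and the obvious condition on multiplicities determine the diagonals completely once $\beta(d)$ exceeds a constant depending only on $P$. For every other polygon no such constant exists, but a refined form of the converse holds.

We also describe the additional obstructions to which Arveson's example points. They include an approximate index attached to each edge, and on his class of sequences all of them come from finite matrices.
\end{abstract}
\maketitle

\section{Introduction.}\label{S:in}

The theorem of Schur and Horn \cite{Sch}, \cite{Hor} describes the diagonals of a self-adjoint matrix by linear inequalities. For normal matrices the set of diagonals need not be convex. Williams determined it for $3\times3$ matrices \cite{Wil}, and no general description is known. The survey \cite{LW} gives an account of these questions and of their infinite-dimensional forms.

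For a finite set $X\subseteq\mathbb C$, let $\mathcal N(X)$ denote the normal operators on a separable Hilbert space whose spectrum and essential spectrum both equal $X$, and let $\mathcal D(X)$ denote the set of their diagonals. The model for any description of $\mathcal D(X)$ is Kadison's theorem on projections. We write $[t]$ for the integer nearest to $t\in[0,1]$, with $[1/2]=0$.

\begin{thm}[Kadison \cite{KadI}, \cite{KadII}]\label{kad}
A finite or infinite sequence $(t_n)$ in $[0,1]$ is the diagonal of a projection if and only if either
\begin{enumerate}
\item[(i)] $\sum|t_n-[t_n]|=\infty$, or
\item[(ii)] $\sum|t_n-[t_n]|<\infty$ and $\sum(t_n-[t_n])\in\mathbb Z$.
\end{enumerate}
\end{thm}

Arveson \cite{Arv} carried the necessity of (ii) over to the vertex set $X$ of a convex polygon $P$. Let $K_X$ be the additive group generated by $X-X$, and let $\lm$ be the set of sequences with $\sum\dist(d_n,X)<\infty$. He attached to each $d\in\lm$ a renormalized sum $s(d)\in\mathbb C/K_X$ and proved that $s(d)=0$ whenever $d\in\mathcal D(X)$. He also showed that the converse fails for a triangle, and left open the nature of the other obstructions.

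Later work has gone in several directions. Bownik and Jasper settled the case of real $X$ \cite{BJ}. Loreaux \cite{Lor} identified Arveson's integers as essential codimensions and extended the necessary condition to operators that also have eigenvalues of finite multiplicity. Kennedy and Skoufranis \cite{KS}, and Massey and Ravichandran \cite{MR}, showed that all obstructions vanish on passing to the $\ell^\infty$-closure. The closest exact sufficient condition is due to M\"uller and Tomilov \cite{MT}. It concerns sequences in the interior of $P$ for which the \emph{Blaschke sum}
$$\beta(d)=\sum_n\dist(d_n,\partial P)$$
diverges, so it does not reach any sequence on which the index is defined.

This paper treats the case $\beta(d)<\infty$. For triangles our result can be stated without further definitions.

\begin{thm}\label{three}
Let $(p_n)$ be a finite or infinite sequence of probability vectors in $\mathbb R^3$ with
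$$\sum_n\min\{p_n(1),p_n(2),p_n(3)\}>8/3.$$
There are mutually orthogonal projections $Q_1,Q_2,Q_3$ with sum $\mathbf 1$ and diagonals $(p_n(1))$, $(p_n(2))$, $(p_n(3))$ if and only if each of these three sequences is separately the diagonal of a projection. The statement is false if $8/3$ is replaced by a number less than $1$.
\end{thm}

For a general polygon we define $s(d)$ whenever $\beta(d)<\infty$, and show that it vanishes on $\mathcal D(X)$ (Theorem \ref{nec}). The main result, Theorem \ref{main}, is a converse for every polygon with $N$ vertices: the integrality conditions behind the index suffice once a certain overlap is at least $4N$. It has two consequences for sequences that satisfy the obvious condition on multiplicities (Theorem \ref{conv}). First, $s(d)=0$ exactly when $d$ becomes a diagonal after suitably many copies of the centroid of $X$ are adjoined. Second, $s(d)=0$ characterizes the diagonals among all sequences with sufficiently large finite Blaschke sum if and only if $P$ is a lattice polygon.

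The last section concerns small Blaschke sums. There we find an approximate index for each edge, which accounts for Arveson's example, and we reduce membership in $\mathcal D(X)\cap\lm$ to the corresponding problem for matrices. We do not solve that matrix problem, and we do not determine the best constant in Theorem \ref{three}.

\section{Heavy edges and the renormalized sum}\label{S:he}

From now on $P$ is a convex polygon with vertex set $X=\{\lambda_1,\dots,\lambda_N\}$, $N\ge3$, listed in cyclic order. Its edges are $E_k=[\lambda_k,\lambda_{k+1}]$, with indices taken modulo $N$, and $c=(\lambda_1+\dots+\lambda_N)/N$. Sequences may be finite or infinite, and their terms lie in $P$ unless we say otherwise. A sequence is \emph{realizable} if it is the diagonal of a normal operator with spectrum contained in $X$.

For $h\in\mathbb R^N$ and $S\subseteq X$ put $\lambda(h)=\sum_k h(k)\lambda_k$ and $h(S)=\sum_{\lambda_k\in S}h(k)$. Following \cite{Arv}, a \emph{decomposition} of $d$ is a sequence $p=(p_n)$ of probability vectors with $\lambda(p_n)=d_n$. Its \emph{overlap} is
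$$\mu(p)=\sum_n\min_k p_n(k).$$
If $d$ is the diagonal of $\sum\lambda_kQ_k$, then the diagonals of the spectral projections $Q_k$ form a decomposition of $d$, and $Q_k$ has rank $\sum_np_n(k)$.

A point $y\in\partial P$ is represented by exactly one probability vector $q(y)$, and $q(y)$ is supported on the ends of an edge containing $y$. We need a version for edges of an estimate that Arveson proved for vertices.

\begin{lem}\label{lip}
There is a constant $C_0$ such that $\|p-q(y)\|_1\le C_0|\lambda(p)-y|$ for every probability vector $p$ and every $y\in\partial P$.
\end{lem}

\begin{proof}
We may assume $y\in E_1$. Put $h=p-q(y)$, and let $\ell$ be a real affine function that vanishes on $E_1$ and is at least $1$ at the other vertices. Then $\sum_{k\ge3}|h(k)|\le\ell(\lambda(p))\le C|\lambda(p)-y|$. The identity $\lambda(p)-y=\sum_{k\ge2}h(k)(\lambda_k-\lambda_1)$ now bounds $h(2)$, and $\sum h(k)=0$ bounds $h(1)$.
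\end{proof}

Let $y_n$ be a point of $\partial P$ nearest to $d_n$. Every decomposition satisfies
\begin{equation}\label{near}
\mu(p)\le\sum_n\|p_n-q(y_n)\|_1\le C_0\beta(d).
\end{equation}
In the other direction, write $d_n=t_nc+(1-t_n)y_n'$ with $y_n'\in\partial P$ and $t_n\in[0,1]$. Then $\dist(d_n,\partial P)\le t_n\diam P$, so some decomposition has
\begin{equation}\label{fan}
\mu(p)\ge\beta(d)/(N\diam P).
\end{equation}

Assume for the rest of this section that $\beta(d)<\infty$. By \eqref{near}, any two decompositions of $d$ differ by a summable sequence. The following notions therefore depend only on $d$.

\begin{defn}
The sequence $d$ is \emph{full} if $\sum_np_n(k)=\infty$ for every $k$. The edge $E_k$ is \emph{heavy} if $\sum_np_n(k)p_n(k+1)=\infty$, and \emph{light} otherwise. The \emph{blocks} of $d$ are the connected components of the graph on $X$ formed by the heavy edges.
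\end{defn}

Thus $d\in\mathcal D(X)$ if and only if $d$ is realizable and full.

Call a sequence $(x_n)$ in $X$ \emph{adapted} to $d$ if $\sum_n|p_n(S)-\chi_S(x_n)|<\infty$ for every block $S$. One such sequence is obtained by letting $x_n$ be the nearer end of an edge containing $y_n$. Indeed, $|q(y_n)(S)-\chi_S(x_n)|$ vanishes if that edge is heavy, and is at most $2q(y_n)(k)\,q(y_n)(k+1)$ if it is a light edge $E_k$. Two adapted sequences have their $n$th terms in the same block for all but finitely many $n$. Hence the numbers
$$\nu_S(p)=\sum_n\bigl(p_n(S)-\chi_S(x_n)\bigr),$$
whose sum over all blocks is $0$, do not depend on $(x_n)$ modulo $\mathbb Z$. We say that $p$ is \emph{integral} if they are all integers.

Let $L\subseteq\mathbb C$ be the real linear span of the directions of the heavy edges, and let $\pi:\mathbb C\to\mathbb C/L$ be the quotient map. It takes a single value $\pi(S)$ on each block $S$, so
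\begin{equation}\label{sum}
\sum_n\pi(d_n-x_n)=\sum_S\nu_S(p)\,\pi(S),
\end{equation}
and the series converges absolutely. Changing the adapted sequence changes \eqref{sum} by an element of $\pi(K_X)$.

\begin{defn}
The \emph{renormalized sum} $s(d)$ is the class of \eqref{sum} in $\mathbb C/(K_X+L)$.
\end{defn}

A sequence in $\lm$ has no heavy edges, and for it $s(d)$ is Arveson's invariant. His theorem is thus a special case of the next one.

\begin{thm}\label{nec}
If $d$ is realizable and $\beta(d)<\infty$, then $d$ has an integral decomposition, and $s(d)=0$.
\end{thm}

\begin{proof}
Let $p$ be the decomposition given by the spectral projections. For each block $S$, the sequence $(p_n(S))$ is the diagonal of a projection and differs summably from $(\chi_S(x_n))$. Theorem \ref{kad} gives $\nu_S(p)\in\mathbb Z$. These integers have sum $0$, so \eqref{sum} lies in $\pi(K_X)$.
\end{proof}

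Next we see how far $s(d)=0$ is from integrality. Put
$$V=\Bigl\{h\in\mathbb R^N:\ \sum_kh(k)=0,\ \lambda(h)=0\Bigr\}.$$
We call $P$ a \emph{lattice polygon} if $K_X$ is discrete; equivalently, $P$ is a real affine image of a polygon with integer vertices.

\begin{lem}\label{shift}
Suppose $s(d)=0$, and let $p$ be any decomposition of $d$. There is an $h\in V$ with $\nu_S(p)+h(S)\in\mathbb Z$ for all blocks $S$. If $P$ is a lattice polygon, $h$ can be chosen with $\|h\|_\infty$ bounded by a constant depending only on $X$. If $\mu(p)>\|h\|_\infty$, then $d$ has an integral decomposition with overlap at least $\mu(p)-\|h\|_\infty$.
\end{lem}

\begin{proof}
Choose $g\in\mathbb R^N$ with $g(S)=\nu_S(p)$ for all $S$. Since $s(d)=0$, there is a $j\in\mathbb Z^N$ with coordinate sum $0$ and $\lambda(j-g)\in L$. Every element of $L$ has the form $\lambda(g')$ with $g'(S)=0$ for all $S$. Choose such a $g'$ with $\lambda(g')=\lambda(j-g)$, and put $h=j-g-g'$.

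We may add to $h$ any element of $V\cap\mathbb Z^N$. If $K_X$ is discrete it has rank $2$. Then $V\cap\mathbb Z^N$ has rank $N-3=\dim V$ and is cocompact in $V$, which gives the bound.

For the last assertion, put $m_n=\min_kp_n(k)$ and use the decomposition $p_n+(m_n/\mu(p))h$.
\end{proof}

For a triangle $V=0$ and the decomposition is unique. In that case it is integral if and only if $s(d)=0$.

\section{Spreading a diagonal}\label{S:sp}

For sequences $z,w$ of complex numbers, write $z\prec w$ if every bounded operator that has $w$ as a diagonal also has $z$ as a diagonal. The operator is not assumed normal. The relation is transitive. By passing to compressions, we see that it survives adjoining the same terms to both sequences. If $z\prec w$ and $w$ is realizable, then so is $z$.

For finite $z$, the set $\{w:z\prec w\}$ is closed. To see this, let $w^{(j)}\to w$ and let $A$ have diagonal $w$. Apply $z\prec w^{(j)}$ to $A+\operatorname{diag}(w^{(j)}-w)$, and use compactness of the unitary group.

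When an operator $A$ is understood, we call $\langle Ae,e\rangle$ the \emph{value} of a unit vector $e$. The following lemma is the usual proof of the Toeplitz--Hausdorff theorem, with a record of the angle. Diagonals of non-normal $2\times2$ compressions were already used in the study of normal matrices in \cite{Wil}.

\begin{lem}\label{rot}
Let $f,g$ be orthonormal vectors with values $y\ne u$, and let $0\le t\le1$. There are $\theta\in[0,\pi/2]$ with $\sin^2\theta\le t$ and $\zeta\in\mathbb C$ with $|\zeta|=1$ such that the orthonormal vectors
$$e=\cos\theta\,f+\zeta\sin\theta\,g,\qquad g'=\cos\theta\,g-\bar\zeta\sin\theta\,f$$
have values $(1-t)y+tu$ and $ty+(1-t)u$.
\end{lem}

\begin{proof}
After an affine change of $A$ we have $y=0$ and $u=1$. The value of $e$ is $\sin^2\theta+\gamma(\zeta)\sin\theta\cos\theta$, where $\gamma(\zeta)=\zeta\langle Ag,f\rangle+\bar\zeta\langle Af,g\rangle$. Since $\gamma$ is continuous and odd, we can choose $\zeta$ with $\gamma(\zeta)$ real and nonnegative. The value of $e$ is then a real function of $\theta$ that starts at $0$ and dominates $\sin^2\theta$. It equals $t$ at some $\theta$ with $\sin^2\theta\le t$. The value of $g'$ is determined by the trace.
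\end{proof}

Thus if two terms of $z$ are \emph{pushed apart}, that is, moved away from each other by equal amounts along a line through both, the new sequence $w$ satisfies $z\prec w$. Two equal terms may be pushed apart in any direction.

We also use the fact that every complex square matrix is unitarily equivalent to one with constant diagonal \cite{Fil}. (The normalized trace lies in the numerical range; split off a vector with that value and use induction.)

The next lemma is the key to the converse. Like the Shapley--Folkman lemma, it bounds a number of exceptional terms independently of the length of the sequence.

\begin{lem}\label{spread}
Let $\lambda_0$ be an interior point of $P$. Suppose $z_n=\sum_{k=0}^Nb_n(k)\lambda_k$ for $1\le n\le M$, where the $b_n$ are probability vectors on $\{0,\dots,N\}$. Then there are probability vectors $b_n'$ with $\sum b'_n=\sum b_n$ such that
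\begin{enumerate}
\item[(i)] the points $w_n=\sum_{k=0}^Nb'_n(k)\lambda_k$ satisfy $z\prec w$, and
\item[(ii)] all but at most $4N-3$ of the $b_n'$ are point masses.
\end{enumerate}
If $N=3$, at most six of the exceptional $b'_n$ have $b_n'(0)>0$.
\end{lem}

\begin{proof}
The families $(b_n')$ with the given sum that satisfy (i) form a nonempty compact set. Choose one that maximizes $\sum|w_n|^2$. The families with the given sum that represent this $w$ form a convex set. So we may assume that, for every $n$, the support $F_n$ of $b_n'$ contains the support of the $n$th member of every such family. Let $C_n=\co\{\lambda_k:k\in F_n\}$, and call $n$ exceptional if $|F_n|\ge2$.

We claim that for distinct exceptional $n,m$ the relative interiors of $C_n$ and $C_m$ are disjoint. A common point would be represented by probability vectors $a$ and $a'$ with supports exactly $F_n$ and $F_m$. For small $\epsilon>0$, replace $b_n'$ by $b'_n+\epsilon(a'-a)$ and $b'_m$ by $b'_m+\epsilon(a-a')$. This preserves $w$ and $\sum b'_n$, and makes both supports $F_n\cup F_m$. By maximality of the supports, $F_n=F_m$.

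Now let $h=b_n'-b_m'$ if $w_n\ne w_m$. If $w_n=w_m$, let $h$ be the difference of two distinct point masses in $F_n$. For small $\epsilon>0$, the vectors $b_n'+\epsilon h$ and $b_m'-\epsilon h$ are probability vectors, and passing to them pushes $w_n$ and $w_m$ apart. This preserves (i) and increases $\sum|w_n|^2$, a contradiction. The claim follows.

It remains to count the exceptional cells $C_n$. A two-dimensional cell has angle sum at least $\pi$, and its corners are among $\lambda_0,\dots,\lambda_N$. The total angle available at these points is $(N-2)\pi+2\pi$, so there are at most $N$ such cells. A one-dimensional cell is a side or diagonal of $P$, or a segment $[\lambda_0,\lambda_k]$. There are at most $2N-3$ noncrossing cells of the first kind and at most $N$ of the second. This proves (ii).

If $N=3$, a one-dimensional cell with $0\in F_n$ must be of the second kind, and we obtain the bound $3+3$.
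\end{proof}

\section{Reduction to finitely many terms}\label{S:re}

We call a term of $d$ \emph{interior} if it is an interior point of $P$. In this section we first move all but finitely many terms to $\partial P$, and then dispose of the boundary terms with Kadison's theorem. Infinite chains of plane rotations are familiar from the self-adjoint theory \cite{KadII}, \cite{BJc}. In the chain used here, the vector that is passed along converges in norm and becomes a member of the new basis.

\begin{lem}\label{tail}
Let $p$ be a decomposition of a sequence $d$ with $\beta(d)<\infty$. Suppose $\min_kp_i(k)>0$ for some index $i$. Let $F$ be a finite set of indices not containing $i$, and let $\epsilon>0$. There is a sequence $d'$ with only finitely many interior terms, and a decomposition $p'$ of $d'$, such that $d\prec d'$, $d'_n=d_n$ for $n\in F$, and
$$\sum_n\|p_n'-p_n\|_1<\epsilon,\qquad\sum_n(p_n'-p_n)=0.$$
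In particular, if $p$ is integral then so is $p'$.
\end{lem}

\begin{proof}
We may assume that $d$ has infinitely many interior terms. Choose $\rho>0$ such that every point of the closed disc $D$ with center $d_i$ and radius $\rho$ is at distance at least $\rho$ from $\partial P$. Put $B=\diam P/\rho$.

Let $z_1,z_2,\dots$ list the interior terms whose indices exceed some $J$, where $J$ is larger than $i$ and the members of $F$. Put $h_m=\dist(z_m,\partial P)$. We take $J$ so large that $h=\sum h_m$ satisfies
$$h<\rho,\qquad Bh<\rho,\qquad 2C_0Bh<\min\{\epsilon,\min_kp_i(k)\}.$$

For $u\in D$, let $y_m(u)$ be the point where the ray from $u$ through $z_m$ leaves $P$. It depends continuously on $u$. Write $z_m=(1-t)y_m(u)+tu$. The distance to $\partial P$ is concave on $P$, so $h_m\ge t\rho$, and therefore
\begin{equation}\label{step}
|y_m(u)-z_m|\le Bh_m.
\end{equation}

We claim that there are $u_m\in D$ with $u_m\to d_i$ and
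\begin{equation}\label{rec}
u_m=u_{m+1}+z_m-y_m,\qquad\text{where } y_m=y_m(u_{m+1}).
\end{equation}
For each $l$, put $u_m=d_i$ for $m>l$ and solve \eqref{rec} backwards for $m\le l$. By \eqref{step} these solutions satisfy $|u_m-d_i|\le B\sum_{j\ge m}h_j<\rho$. A subsequence converges pointwise as $l\to\infty$, and its limit proves the claim.

Form $d'$ by replacing each $z_m$ with $y_m$ and $d_i$ with $u_1$. Let $p'$ assign $q(y_m)$ to $y_m$, and define $p_i'$ by the requirement $\sum(p_n'-p_n)=0$, leaving the other $p_n$ unchanged. Summing \eqref{rec} gives $\lambda(p_i')=u_1$. By Lemma \ref{lip} and \eqref{step}, $\sum\|p_n'-p_n\|_1\le2C_0Bh$. Hence $p'_i\ge0$ and the stated estimate holds. The sequences $d$ and $d'$ then have the same blocks and adapted sequences, and $\nu_S(p')=\nu_S(p)$.

It remains to prove $d\prec d'$. Let an operator have diagonal $d'$, and let $g_1$ and $f_m$ be the basis vectors carrying $u_1$ and $y_m$. The points $u_m,u_{m+1},z_m,y_m$ lie on a line in that order. Thus $z_m=(1-t_m)y_m+t_mu_m$ with $t_m\le Bh_m/\rho$, and $\sum t_m<\infty$.

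Apply Lemma \ref{rot} successively. At step $m$ it replaces $f_m,g_m$ by vectors $e_m,g_{m+1}$ with values $z_m,u_{m+1}$, using an angle with $\sin^2\theta_m\le t_m$. For $l>m$ we have $\langle g_l,g_m\rangle=\prod_{m\le j<l}\cos\theta_j$. So $g_m$ converges in norm to a unit vector $g$ with value $d_i$.

The vectors $g,e_1,e_2,\dots$ are orthonormal. If $x$ is a finite combination of $g_1,f_1,f_2,\dots$, then for large $m$
$$\|x\|^2=\sum_{j\le m}|\langle x,e_j\rangle|^2+|\langle x,g_{m+1}\rangle|^2.$$
Letting $m\to\infty$, we see that $g,e_1,e_2,\dots$ have the same closed span as $g_1,f_1,f_2,\dots$. With the untouched vectors they form an orthonormal basis giving the diagonal $d$.
\end{proof}

\begin{lem}\label{edge}
Suppose that $d$ has only finitely many interior terms $z_1,\dots,z_M$, and that $p$ is an integral decomposition of $d$. Let $R\in\mathbb R^N$ be the sum of the $p_n$ belonging to the interior terms. Then there are points $a_k\in E_k$ such that
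$$r=R-\sum_{k=1}^Nq(a_k)$$
lies in $\mathbb Z^N$ and satisfies $r(k)>R(k)-2$, and the following holds. Suppose $r\ge0$, and let $T$ be the $M\times M$ diagonal matrix whose entries are $a_1,\dots,a_N$ together with $r(k)$ copies of each $\lambda_k$. If $z$ is a diagonal of $T$, then $d$ is realizable.
\end{lem}

Note that $\tr T=\lambda(R)=\sum z_n$.

\begin{proof}
Let $I_k$ be the set of $n$ for which $d_n$ lies in $E_k$ and is not a vertex. We look for $a_k=\alpha_k\lambda_k+(1-\alpha_k)\lambda_{k+1}$ with $0\le\alpha_k<1$. Then $r(k)=R(k)-\alpha_k-(1-\alpha_{k-1})>R(k)-2$.

If $E_k$ is light, choose $\alpha_k$ so that
$$\alpha_k+\sum_{n\in I_k}\bigl(p_n(k)-[p_n(k)]\bigr)\in\mathbb Z.$$
The ends of a heavy edge lie in the same block. So, whatever the remaining $\alpha_k$ are, each block $S$ satisfies $r(S)\equiv\nu_S(p)\equiv0\pmod{\mathbb Z}$.

Each block is spanned by a path of heavy edges. (If all edges are heavy, set $\alpha_N=0$ and omit $E_N$.) Move along this path, choosing $\alpha_k$ so that $r(k)\in\mathbb Z$. The coordinate at the last vertex is then an integer too, because $r(S)$ is. Hence $r\in\mathbb Z^N$.

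For both kinds of edge, Theorem \ref{kad} supplies a normal operator $A_k$ with spectrum in $\{\lambda_k,\lambda_{k+1}\}$ whose diagonal consists of $(d_n)_{n\in I_k}$ and one extra term $a_k$. Let $A$ be the direct sum of the $A_k$, a diagonal operator carrying the vertex terms of $d$, and a diagonal matrix with $r(k)$ copies of each $\lambda_k$.

The compression of $A$ to the span of the last summand and the $N$ extra basis vectors is $T$. Changing the basis of that subspace so that it carries $z$, we obtain the diagonal $d$.
\end{proof}

\section{Diagonals of operators in $\mathcal N(X)$.}\label{S:di}

We can now prove the main result. Part (i) is a small extension of the following theorem of M\"uller and Tomilov \cite[Theorem 1.1]{MT}. If a sequence lies in the interior of the essential numerical range $W_e(A)$ of a bounded operator $A$, and its distances to $\partial W_e(A)$ have infinite sum, then it is a diagonal of $A$.

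\begin{thm}\label{main}
Let $X$ be the vertex set of a convex polygon $P$ with $N\ge3$ vertices, and let $d$ be a sequence in $P$.
\begin{enumerate}
\item[(i)] If $\beta(d)=\infty$, then $d\in\mathcal D(X)$.
\item[(ii)] If $\beta(d)<\infty$ and $d\in\mathcal D(X)$, then $d$ is full and has an integral decomposition.
\item[(iii)] If $\beta(d)<\infty$ and $d$ has an integral decomposition $p$ with $\mu(p)\ge4N$, then $d$ is realizable. If $d$ is also full, then $d\in\mathcal D(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $A\in\mathcal N(X)$. For each boundary term $d_n$, set aside $N$ eigenvectors, one for each vertex, and choose a unit vector with value $d_n$ in their span. Use orthogonal eigenvectors for different $n$, and leave an infinite-dimensional part of every eigenspace unused. The compression of $A$ to the orthocomplement of the chosen unit vectors has essential numerical range $P$. By the theorem just quoted, the interior terms of $d$ form one of its diagonals.

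(ii) This is contained in Theorem \ref{nec} and the remarks on fullness in Section \ref{S:he}.

(iii) By Lemma \ref{tail} we may assume that $d$ has finitely many interior terms $z_1,\dots,z_M$, and that $p$ is integral with $\mu=\mu(p)\ge4N-1$. Boundary terms contribute nothing to $\mu$. Let $R$ and $r$ be as in Lemma \ref{edge}.

Write $p_1,\dots,p_M$ for the vectors belonging to the interior terms, and put $m_n=\min_kp_n(k)$. Apply Lemma \ref{spread} with
$$\lambda_0=c,\qquad b_n(0)=Nm_n,\qquad b_n(k)=p_n(k)-m_n\quad(1\le k\le N).$$
We obtain a sequence $w$ with $z\prec w$ and $\sum w_n=\sum z_n$. It consists of at most $4N-3$ exceptional terms, $v_0$ copies of $c$, and $v_k$ copies of each $\lambda_k$, where $v_k\le R(k)-\mu$. Therefore
$$r(k)>R(k)-2\ge v_k+4N-3,\qquad 1\le k\le N.$$
In particular $r\ge0$, so the matrix $T$ of Lemma \ref{edge} is defined.

The last inequality allows us to assign disjoint sets of basis eigenvectors of $T$ to the terms of $w$ other than the $v_0$ copies of $c$. Each of the $v_k$ copies of $\lambda_k$ receives one eigenvector for $\lambda_k$. Each exceptional term receives $N$ eigenvectors, one for each vertex. In the span of each set, choose a unit vector whose value is the corresponding term.

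These unit vectors are orthonormal. The compression of $T$ to their orthocomplement has dimension $v_0$. It has trace $v_0c$, because $\tr T=\sum w_n$. So it has a constant diagonal $(c,\dots,c)$. Thus $w$ is a diagonal of $T$, hence so is $z$, and Lemma \ref{edge} shows that $d$ is realizable.
\end{proof}

For finite sequences, a decomposition is integral when $\sum_np_n\in\mathbb Z^N$. In that case (iii) is an exact sufficient condition for the diagonal of a normal matrix, with a constant that does not depend on the size of the matrix.

We now express the result in terms of the renormalized sum.

\begin{thm}\label{conv}
Let $X$ and $P$ be as above.
\begin{enumerate}
\item[(i)] Let $d$ be full, with $\beta(d)<\infty$. Then $s(d)=0$ if and only if, for some $m$, the sequence obtained by adjoining $Nm$ copies of $c$ to $d$ lies in $\mathcal D(X)$.
\item[(ii)] If $P$ is a lattice polygon, there is a constant $\tau=\tau(X)$ such that, whenever $\tau\le\beta(d)<\infty$,
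$$d\in\mathcal D(X)\iff d\text{ is full and }s(d)=0.$$
\item[(iii)] If $P$ is not a lattice polygon, there are full sequences $d\in\lm$ with $s(d)=0$ and arbitrarily large $\beta(d)$ that do not lie in $\mathcal D(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Adjoin $Nm$ copies of $c$, each decomposed uniformly. This changes every $\nu_S(p)$ by an integer, leaves $s(d)$ unchanged, and adds $m$ to the overlap. If the longer sequence is in $\mathcal D(X)$, then $s(d)=0$ by Theorem \ref{nec}.

Conversely, let $s(d)=0$ and take $h$ from Lemma \ref{shift}. The same $h$ serves for every $m$. For $m\ge4N+\|h\|_\infty$, the longer sequence has an integral decomposition with overlap at least $4N$, and Theorem \ref{main} applies.

(ii) Necessity is Theorem \ref{nec}. For sufficiency, start with a decomposition satisfying \eqref{fan}. If $\beta(d)$ is large enough, the uniform bound in Lemma \ref{shift} gives an integral decomposition with overlap at least $4N$.

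(iii) Let $d$ consist of a point $z\in P\cap(c+K_X)$, then $Nm-1$ copies of $c$, then the vertices repeated cyclically. It is full, $s(d)=0$, and $\beta(d)\ge(Nm-1)\dist(c,\partial P)$.

Suppose $d$ is the diagonal of $A\in\mathcal N(X)$. A unit vector whose value is a vertex is an eigenvector, so the first $Nm$ basis vectors span a reducing subspace. Hence $z+(Nm-1)c$ is a sum of $Nm$ elements of $X$, which allows only finitely many $z$. Since $K_X$ is not discrete, $P\cap(c+K_X)$ is infinite.
\end{proof}

\section{Triangles}\label{S:tr}

Let $N=3$. Decompositions are now unique, and we identify a point $z\in P$ with its barycentric coordinates $(z(1),z(2),z(3))$. We write $\mu(d)$ for the overlap. By \eqref{near} and \eqref{fan}, it is finite exactly when $\beta(d)$ is. In this case the constants of Section \ref{S:di} can be improved.

\begin{prop}\label{ballast}
Let $u$ be an interior point of $P$, and let $m$ be an integer with $m\,u(k)\ge1$ for all $k$. If $\beta(d)<\infty$, $s(d)=0$, and $m$ terms of $d$ equal $u$, then $d$ is realizable. In particular, three terms equal to $c$ suffice.
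\end{prop}

\begin{proof}
Set aside $m$ terms equal to $u$. If infinitely many other terms are interior, apply Lemma \ref{tail} with $i$ the index of one of them and $F$ the indices set aside. Then, as long as two other interior terms remain, push them apart until one reaches $\partial P$. These steps preserve integrality. So we may assume that the interior terms are the $m$ copies of $u$ and at most one more point $z$.

In Lemma \ref{edge} we have $R(k)\ge1$, so the integers $r(k)>R(k)-2$ are nonnegative. If there is no $z$, then $T$ has the constant diagonal $u$. Otherwise it is enough to show that $z$ is in the convex hull of the eigenvalues of $T$. For then some unit vector has value $z$, and the compression to its orthocomplement has the constant diagonal $u$.

The triangle $P$ is the union of $\co\{a_1,a_2,a_3\}$ and the three corners $\co\{\lambda_k,a_{k-1},a_k\}$. The only case to check is that $z$ lies in the $k$th corner and $r(k)=0$. Put $\eta=1-a_{k-1}(k)$ and $\eta'=1-a_k(k)$. Since $r(k)=0$ and $R(k)\ge1+z(k)$,
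$$\eta+\eta'=2-R(k)\le1-z(k).$$
Write $z=t_0\lambda_k+ta_{k-1}+t'a_k$ as a convex combination. Then
$$1-z(k)=t\eta+t'\eta'\le(1-t_0)(\eta+\eta')\le(1-t_0)(1-z(k)).$$
As $z(k)<1$, this forces $t_0=0$. Hence $z\in[a_{k-1},a_k]$.
\end{proof}

\begin{thm}\label{tri}
Let $P$ be a triangle, and suppose $\beta(d)<\infty$ and $s(d)=0$. Let $u$ and $m$ be as in Proposition \ref{ballast}. If
\begin{equation}\label{weighted}
\sum_n\min_k\frac{d_n(k)}{u(k)}>m+5,
\end{equation}
then $d$ is realizable. Consequently, when $8/3<\mu(d)<\infty$, a sequence $d$ lies in $\mathcal D(X)$ if and only if it is full and $s(d)=0$.
\end{thm}

\begin{proof}
Choose finitely many terms whose contribution to \eqref{weighted} already exceeds $m+5$. Apply Lemma \ref{spread} to them with
$$\lambda_0=u,\qquad b_n(0)=\min_k\frac{d_n(k)}{u(k)},\qquad b_n(k)=d_n(k)-b_n(0)u(k).$$
The exceptional vectors carry total weight at most $6$ at the label $0$. So more than $m-1$ of the new terms equal $u$. We have changed finitely many terms without changing their sum, so the renormalized sum is still $0$, and Proposition \ref{ballast} applies.

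For the last assertion take $u=c$ and $m=3$, and use Theorem \ref{nec} for necessity.
\end{proof}

The following examples limit any improvement of these results.

\begin{prop}\label{ex}
Let $0<\epsilon<1/2$ and let $l\ge1$ be an integer. Let $d$ consist of the points $(\epsilon,1-\epsilon,0)$ and $(\epsilon,0,1-\epsilon)$, then $2l+1$ points whose coordinate vectors add up to $(1-2\epsilon,\,l+\epsilon,\,l+\epsilon)$, then the vertices repeated cyclically. Then $d$ is full and $s(d)=0$, but $d\notin\mathcal D(X)$.
\end{prop}

\begin{proof}
The coordinate vectors of the first $2l+3$ terms add up to $(1,l+1,l+1)$, so $s(d)=0$. Suppose $d$ is the diagonal of $\sum\lambda_kQ_k$ in a basis $(e_n)$. The first $2l+3$ basis vectors span a reducing subspace, on which $Q_1$ has trace $1$ and hence rank one.

Since $Q_3e_1=0$ and $Q_2e_2=0$, we have $\langle Q_1e_1,Q_1e_2\rangle=\langle e_1,e_2\rangle=0$. But $Q_1e_1$ and $Q_1e_2$ are both nonzero, which is impossible in a one-dimensional range.
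\end{proof}

Take $l=1$, $\epsilon<1/6$, and the three points $c$, $c$, $(\frac13-2\epsilon,\frac13+\epsilon,\frac13+\epsilon)$. Then $\mu(d)=1-2\epsilon$. So the constant $8/3$ cannot be lowered below $1$. Moreover two copies of $c$ are not enough in Proposition \ref{ballast}, so the number three there is best possible.

\begin{proof}[Proof of Theorem \ref{three}]
Necessity is clear. For sufficiency put $d_n=\lambda(p_n)$. It is enough to show that $d$ is realizable, since the decomposition is unique. If $\mu(d)=\infty$, this follows from Theorem \ref{main}(i).

Otherwise, Theorem \ref{kad} shows that $\nu_S(p)\in\mathbb Z$ for each one-point block $S$. At most one block has more than one point, and the $\nu_S(p)$ have sum $0$. So $p$ is integral, and Theorem \ref{tri} applies. The last assertion follows from the example just given.
\end{proof}

\begin{rem}\label{asym}
For sequences whose interior terms stay near the middle of one edge, the constant $1$ is asymptotically exact. Let $m\ge3$, and suppose that all interior terms lie in the region
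$$z(1)\le\frac1{2m},\qquad z(2),z(3)\ge\frac14.$$
With $u=(\frac1m,\frac{m-1}{2m},\frac{m-1}{2m})$, the left side of \eqref{weighted} is $m\mu(d)$. Hence $\mu(d)>1+5/m$ suffices in Theorem \ref{tri}. On the other hand, take $2l+1$ equal points in Proposition \ref{ex}, with $l$ large. This gives counterexamples of the same type with $\mu(d)=1-2\epsilon$.
\end{rem}

\section{The remaining obstructions, and concluding remarks}\label{S:co}

We return to a general polygon and ask what else can go wrong when $\beta(d)$ is small. First, each light edge carries an approximate index of its own. Let $y_n$ be a point of $\partial P$ nearest to $d_n$, put $q_n=q(y_n)$, and let $I_k=\{n:y_n\in E_k\setminus X\}$. For a light edge $E_k$ define
$$\kappa_k=\sum_{n\in I_k}\bigl(q_n(k)-[q_n(k)]\bigr).$$
On operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms.

\begin{thm}\label{edgeindex}
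If $d\in\mathcal D(X)$ and $\beta(d)<\infty$, then
$$\dist(\kappa_k,\mathbb Z)\le11\,C_0\,\beta(d)$$
for every light edge $E_k$. A sequence with $\beta(d)=0$ lies in $\mathcal D(X)$ if and only if it is full and all these $\kappa_k$ are integers.
\end{thm}

\begin{proof}
Let $d$ be the diagonal of $\sum\lambda_jQ_j$, and put $\eta=C_0\beta(d)$. Split the identity into three diagonal projections $F+G+G'$. Here $F$ corresponds to $I_k$, and $G$ to the $n$ with $q_n(k)=0$. The projection $G'$ corresponds to the other indices, for all of which $y_n\in E_{k-1}$. Put $Q'=\mathbf 1-Q_{k-1}-Q_k$.

By \eqref{near}, each of $\|Q_kG\|_2^2$, $\|Q_{k-1}F\|_2^2$ and $\|Q'G'\|_2^2$ is at most $\eta$. Since $FQ_kG'=-FQ_{k-1}G'-FQ'G'$, we get
$$\|FQ_k(\mathbf 1-F)\|_2^2\le\eta+4\eta.$$
The compression $Y$ of $Q_k$ to the range of $F$ therefore satisfies $\tr(Y-Y^2)\le5\eta$. Its spectral projection $Y'$ for $(1/2,1]$ satisfies $\|Y-Y'\|_1\le10\eta$. So the diagonal of $Y'$ is within $11\eta$ of $(q_n(k))_{n\in I_k}$ in $\ell^1$. Theorem \ref{kad} applied to $Y'$ gives the estimate.

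If $\beta(d)=0$ and the $\kappa_k$ are integers, apply Theorem \ref{kad} on each edge and take a direct sum.
\end{proof}

For example, list the midpoint of every edge the same odd number of times, and continue with the vertices repeated cyclically. This sequence is full and has $s(d)=0$, but every $\kappa_k$ is $1/2$ modulo $\mathbb Z$, so it is not a diagonal. For a triangle with one copy of each midpoint, this is Arveson's example. The same sequences show that $\beta(d)$ cannot be replaced by $\sum\dist(d_n,X)$ in Theorem \ref{conv}(ii).

Any complete description of $\mathcal D(X)$ must contain the matrix problem. Let $\mathcal D_n(X)\subseteq\mathbb C^n$ be the set of diagonals of $n\times n$ normal matrices with spectrum contained in $X$. A finite sequence followed by the cyclically repeated vertices lies in $\mathcal D(X)$ exactly when its initial part lies in $\mathcal D_n(X)$. Our last result says that on $\lm$ there is nothing more.

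\begin{thm}\label{matrix}
There is a constant $C=C(X)$ with the following property. Let $d\in\lm$ be a full sequence in $P$. Let $\delta_n$ be the $\ell^1$-distance from $(d_1,\dots,d_n)$ to $\mathcal D_n(X)$, and put $\tau_n=\sum_{j>n}\dist(d_j,X)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $d\in\mathcal D(X)$.
\item[(ii)] $\delta_n\le C\tau_n$ for every $n$.
\item[(iii)] $\liminf_n\delta_n=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_j$ be a vertex nearest to $d_j$. Let $Q_k^0$ project onto the span of the $e_j$ with $x_j=\lambda_k$, and let $F_n$ project onto the span of $e_1,\dots,e_n$. We use a Hilbert--Schmidt estimate of the kind found in \cite{Arv} and \cite{Lor}. If $A=\sum\lambda_kQ_k$ is any normal operator with spectrum in $X$, then Lemma \ref{lip} gives
\begin{equation}\label{hs}
\|(Q_k-Q_k^0)e_j\|^2=|\langle(Q_k-Q_k^0)e_j,e_j\rangle|\le C_0|\langle Ae_j,e_j\rangle-x_j|.
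\end{equation}

(i)$\implies$(ii). Let $A$ have diagonal $d$. Put $Z=\sum kQ_k$, and let $Z_n$ be its compression to the range of $F_n$. All implied constants below depend only on $X$. By \eqref{hs}, $\|F_nZ(\mathbf 1-F_n)\|_2^2=O(\tau_n)$.

Insert $F_n+(\mathbf 1-F_n)$ between the factors of $F_nZ^lF_n$. Every term other than $Z_n^l$ contains both $F_nZ(\mathbf 1-F_n)$ and its adjoint as factors. So for each fixed polynomial $f$,
\begin{equation}\label{poly}
\|F_nf(Z)F_n-f(Z_n)\|_1=O(\tau_n).
\end{equation}

Take $f(t)=(t-1)\cdots(t-N)$. Then $f(Z)=0$, and $|f(t)|\ge2^{1-N}\dist(t,\{1,\dots,N\})$ for real $t$. Rounding the eigenvalues of $Z_n$ therefore gives a self-adjoint matrix $Z'$ that commutes with $Z_n$, has spectrum in $\{1,\dots,N\}$, and satisfies $\|Z_n-Z'\|_1=O(\tau_n)$.

Now apply \eqref{poly} to a polynomial $g$ with $g(k)=\lambda_k$. Since $g(Z)=A$, we obtain $\|F_nAF_n-g(Z')\|_1=O(\tau_n)$. The diagonal of $g(Z')$ lies in $\mathcal D_n(X)$, and (ii) follows.

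(ii)$\implies$(iii) is clear.

(iii)$\implies$(i). Let $A_n$ be the direct sum of a normal $n\times n$ matrix attaining $\delta_n$ and the diagonal operator with entries $x_{n+1},x_{n+2},\dots$. Let $Q_k^{(n)}$ be its spectral projections. Pass to a subsequence along which $\delta_n\to0$ and each $Q_k^{(n)}$ converges weakly to an operator $Q_k$. For $i\le J$, \eqref{hs} gives
$$\|(\mathbf 1-F_J)Q_k^{(n)}e_i\|^2\le\sum_{j>J}\|(Q_k^{(n)}-Q_k^0)e_j\|^2\le C_0(\tau_J+\delta_n).$$
Since $\tau_J\to0$, the convergence $Q_k^{(n)}e_i\to Q_ke_i$ holds in norm. So the $Q_k$ are strong limits, and they are mutually orthogonal projections with sum $\mathbf 1$. The operator $\sum\lambda_kQ_k$ has diagonal $d$, and it lies in $\mathcal N(X)$ because $d$ is full.
\end{proof}

Two questions remain open. The best constant in Theorem \ref{three} lies between $1$ and $8/3$; Remark \ref{asym} suggests that it is $1$, but we have not proved this. Also, we do not know whether Theorem \ref{matrix} has a counterpart for sequences that have a heavy edge and a small positive Blaschke sum.

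\end{document}
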